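\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$\par\vskip3mm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Bimod}{\operatorname{Bimod}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\cosoc}{\operatorname{cosoc}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{When Hopf algebroids are Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}
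\maketitle

\begin{abstract}
Let $H$ be a finite Hopf algebroid, possibly noncoassociative, over a finite dimensional algebra $A$; the field is arbitrary and $A$ need not be semisimple. We show that if $A$ is self-injective then so is $H$, and that if, moreover, every invertible $A$-bimodule is free of rank one, then $H$ is a Frobenius algebra and a Frobenius extension of $A$. Over an algebraically closed or finite field, these are exactly the bases over which all finite Hopf algebroids are Frobenius. Over any field the same holds among semisimple bases, which classifies the separable algebras over which all weak Hopf algebras are Frobenius. An example over $\QQ$ shows that the converse fails for general fields and bases.
\end{abstract}

\section*{Introduction}

Hopf algebroids are generalizations of Hopf algebras in which the ground field is replaced by a possibly noncommutative algebra $A$, the base. Their modules are $A$-bimodules, and are tensored over $A$. Those with a separable base are essentially the weak Hopf algebras \cite{S4}. For a nonsemisimple base the category of modules is in general not rigid, as one sees already for $A\otimes A^{op}$.

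A finite dimensional Hopf algebra is Frobenius, and much work has gone into finding how far this extends. B\"ohm, Nill and Szlach\'anyi proved that a finite dimensional weak Hopf algebra is quasi-Frobenius, and that it is Frobenius exactly when its space of integrals has the dimension of the base \cite[Theorems 3.11, 3.16]{BNS}. This is automatic for a commutative base (see \cite{N}). Iovanov and Kadison \cite{IK}, working over an algebraically closed field, proved that a weak quasi-Hopf algebra is Frobenius when the matrix blocks of its semisimple base have equal size. They also gave counterexamples for blocks of unequal size.

For a general base, B\"ohm \cite{B} and Chemla \cite{C} characterized the finitely generated projective Hopf algebroids which are Frobenius or quasi-Frobenius extensions of $A$: the module of integrals has to be, respectively, free of rank one or projective. B\"ohm also showed that projectivity can fail. These criteria do not tell for which $A$ the conditions on the integrals are automatic. More recently, dualities on the modules over a Hopf algebroid were obtained in \cite{A,De}, and finite nonrigid categories with rigid projectives were studied in \cite{DS}.

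\vspace{.5cm}

In this note we remove from the theorem of \cite{IK} the semisimplicity of the base and the hypothesis on the field, and we weaken the condition on the blocks. We show that a finite quasi-Hopf algebroid $H$ over a self-injective algebra $A$ is always self-injective, and always a quasi-Frobenius extension of $A$. We attach to $H$ an invertible $A$-bimodule which decides whether $H$ is Frobenius. It follows that $H$ is Frobenius whenever all invertible $A$-bimodules are free, for instance when the simple components of $A/J(A)$ have equal dimensions, or when $A$ is commutative or local (Theorem \ref{main}). No bijective antipode is assumed.

We then prove that these conditions on $A$ are also necessary for all finite Hopf algebroids over $A$ to be Frobenius, provided that the field is algebraically closed or finite, or that $A$ is semisimple (Theorem \ref{converse}). In particular, over any field, all finite dimensional weak Hopf algebras with separable base $\prod_i M_{n_i}(E_i)$, the $E_i$ being division algebras, are Frobenius if and only if $n_i=n_j$ whenever $E_i\simeq E_j$. One would expect the converse to need no proviso. We show that it does, by a counterexample over $\QQ$ (Proposition \ref{rational}).

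\section{Preliminaries}

Throughout, $K$ is an arbitrary field. Algebras and modules are finite dimensional unless otherwise stated, and bimodules are $K$-central. We write $V^\vee$ for the $K$-dual of $V$, $J(A)$ for the radical of $A$, and $\Rep(H)$ for the category of left $H$-modules. A bimodule is {\it biprojective} if it is projective as a left module and as a right module. For $M\in\Bimod(A)$ we put $M^*=\Hom_A(M_A,A_A)$.

Let $s:A\to H$ and $t:A^{op}\to H$ be algebra maps with commuting images. They give an exact faithful restriction functor $F:\Rep(H)\to\Bimod(A)$, with $a\xi b=s(a)t(b)\xi$.

\begin{definition}
$H$ is a bialgebroid over $A$ if the category of all left $H$-modules is given a monoidal structure for which $F$ is strict monoidal. It is a Hopf algebroid if, moreover, $F$ preserves the inner Hom functors $[X,-]$, right adjoint to $-\otimes X$. A Hopf algebroid is finite if $\dim H<\infty$ and $F(H)$ is biprojective.
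\end{definition}

By \cite[Theorem 5.1]{S1}, this notion of bialgebroid agrees with the usual one in terms of a coproduct and a counit. By \cite[Theorem 3.5]{S2}, the Hopf condition is equivalent to the bijectivity of $H\otimes_{A^{op}}H\to H\otimes_AH$, $h\otimes k\mapsto h_{(1)}\otimes h_{(2)}k$. Thus our Hopf algebroids are the $\times_A$-Hopf algebras of Schauenburg, and they include those of \cite{B}. To cover the noncoassociative case as well, we isolate the properties which will be used.

\begin{definition}\label{quasi}
$H$ is a finite quasi-Hopf algebroid over $A$ if $\Rep(H)$ is given a $K$-linear monoidal structure such that:\\
(i) $F(\one)\simeq A$, and $F(X\otimes Y)\simeq F(X)\otimes_AF(Y)$ naturally in $X,Y$;\\
(ii) $F(H)$ is biprojective;\\
(iii) each $X$ with $F(X)$ biprojective has a dual $X^*$, with evaluation $X^*\otimes X\to\one$ and coevaluation $\one\to X\otimes X^*$, and $F(X^*)\simeq F(X)^*$ naturally in such $X$.
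\end{definition}

The isomorphisms in (i) need not respect the associativity constraints. A finite Hopf algebroid satisfies (iii) with $X^*=[X,\one]$. Indeed, the canonical map $Y\otimes[X,\one]\to[X,Y]$ becomes invertible after applying $F$, hence is invertible. The weak quasi-Hopf algebras considered in \cite{IK} also satisfy (i)--(iii). There $A$ is semisimple, $\Rep(H)$ is rigid, $F$ is a quasi-tensor functor and $F(X^*)\simeq F(X)^\vee$; and $M^\vee\simeq M^*$ naturally, since a semisimple algebra is symmetric.

We shall use {\it Morita base change} \cite{S3}. If $B$ is Morita equivalent to $A$, the induced equivalence $\Bimod(A)\to\Bimod(B)$ is monoidal, and preserves biprojectivity and duals. Its composite with $F$ is exact and faithful, so it is the restriction functor of an algebra Morita equivalent to $H$. This algebra is a finite quasi-Hopf algebroid over $B$, and is a Hopf algebroid if $H$ is one.

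\vspace{.5cm}

Let $S_1,\dots,S_r$ be the simple left $A$-modules and $P_i$ their projective covers. Write $A/J(A)=\prod_iM_{n_i}(E_i)$ with $E_i$ a division algebra of dimension $\delta_i$. Then ${}_AA\simeq\bigoplus_iP_i^{n_i}$ and $\dim S_i=n_i\delta_i$. An invertible bimodule $L$ gives a self-equivalence $L\otimes_A-$ of $\Rep(A)$. Hence there is a permutation $\pi$ with $L\otimes_AS_i\simeq S_{\pi(i)}$, and $E_{\pi(i)}\simeq E_i$ as $K$-algebras. For an automorphism $\theta$ of $A$, we denote by ${}_\theta M$ the bimodule $M$ with left action twisted by $\theta$.

\begin{lemma}\label{free}
The following are equivalent for an invertible bimodule $L$:\\
(a) $L\simeq A$ as left modules;\\
(b) $L\simeq A$ as right modules;\\
(c) $L\otimes_A-$ preserves dimensions;\\
(d) $\dim\big(L\otimes_AA/J(A)\big)=\dim A/J(A)$;\\
(e) $n_{\pi(i)}=n_i$ for all $i$.\\
In this case $L\simeq{}_\theta A$ for an automorphism $\theta$, and we call $L$ free.
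\end{lemma}
\begin{proof}
If (b) holds, the left action gives an isomorphism $\theta:A\to\End(L_A)\simeq A$, so $L\simeq{}_\theta A$ and (a) holds. The converse is symmetric. Clearly (b)$\Rightarrow$(c)$\Rightarrow$(d). Since $\delta_{\pi(i)}=\delta_i$, we have
$$2\dim A/J(A)-2\dim\big(L\otimes_AA/J(A)\big)=\sum_i\delta_i(n_i-n_{\pi(i)})^2,$$
so (d)$\Rightarrow$(e). Finally ${}_AL\simeq\bigoplus_iP_{\pi(i)}^{n_i}$, so (e)$\Rightarrow$(a).
\end{proof}

Over a basic algebra all $n_i$ equal $1$, and every invertible bimodule is free. So if $B$ is the basic algebra of $A$, the permutations $\pi$ which occur are those induced by the $K$-algebra automorphisms of $B$. Thus {\it all invertible $A$-bimodules are free if and only if the automorphisms of $B$ preserve the numbers $n_i$}.

Put $\omega=A^\vee$. Recall that $A$ is self-injective (quasi-Frobenius) if and only if $\omega$ is invertible, Frobenius if and only if $\omega$ is moreover free, and symmetric if and only if $\omega\simeq A$ as bimodules. Suppose $A$ is self-injective. Then $M^\vee\simeq\Hom_A(M_A,\omega_A)\simeq\omega\otimes_AM^*$, since $\omega_A$ is projective. This gives natural isomorphisms
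\begin{equation}\label{duals}
M^*\simeq\omega^{-1}\otimes_AM^\vee,\qquad M^{**}\simeq\omega^{-1}\otimes_AM\otimes_A\omega .
\end{equation}
The second follows from the first, because $(\omega^{-1}\otimes_AM^\vee)^*\simeq(M^\vee)^*\otimes_A\omega$. The first holds also when the left action on $M$ is by another algebra. For invertible $M$ we have $M^{**}\simeq M$, so $M\otimes_A\omega\simeq\omega\otimes_AM$.

The Nakayama functor $N=H^\vee\otimes_H-$ of an algebra $H$ is right exact, and satisfies
\begin{equation}\label{nak}
\Hom_H(Y,N(P))\simeq\Hom_H(P,Y)^\vee
\end{equation}
naturally in $Y$ and in the projective module $P$. If $H$ is self-injective then $N$ is an equivalence, and by Lemma \ref{free} $H$ is Frobenius if and only if $N$ preserves dimensions. In that case $\dim\soc(P)=\dim\cosoc(P)$ for every projective $P$, since $N(\soc P)\simeq\cosoc(P)$.

Finally, $s:A\to H$ is a {\it Frobenius extension} if $H_A$ is projective and the $A$-$H$-bimodules $\Hom_A(H_A,A_A)$ and $H$ are isomorphic \cite{K}. It is a {\it quasi-Frobenius extension} if $H_A$ is projective and each of these two bimodules is a summand of a finite sum of copies of the other.

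\section{Hopf Algebroids and Frobenius properties}

In the next two propositions $H$ is a finite quasi-Hopf algebroid over a self-injective algebra $A$. By Definition \ref{quasi}(i), the tensor product of $\Rep(H)$ is right exact in each variable. Call $X$ biprojective if $F(X)$ is. For such $X$ the functors $X\otimes-$ and $-\otimes X$ are exact, and
\begin{equation}\label{adj}
\begin{split}
\Hom_H(U\otimes X,W)&\simeq\Hom_H(U,W\otimes X^*),\\
\Hom_H(X^*\otimes U,W)&\simeq\Hom_H(U,X\otimes W).
\end{split}
\end{equation}
The arguments below adapt those given for finite tensor categories in \cite{EO} and \cite{FSS}. Here the simple objects need not have duals, so we work with the projectives and extend by exactness.

\begin{proposition}\label{qf}
The dual of a projective $H$-module is projective, and $P\mapsto P^*$ extends to an anti-equivalence $X\mapsto X^*$ of $\Rep(H)$ with $F(X^*)\simeq F(X)^*$ naturally in $X$. The algebra $H$ is self-injective.
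\end{proposition}
\begin{proof}
Let $M$ be a biprojective $A$-bimodule. Then $M^\vee$ is injective, hence projective, on both sides. By (\ref{duals}), $M^*$ is biprojective. So if $X\in\Rep(H)$ is biprojective, then so is $X^*$.

Let $P$ be projective; it is biprojective by Definition \ref{quasi}(ii). By (\ref{adj}), $P\otimes X$ and $X^*\otimes P$ are projective for every biprojective $X$. Thus $P\otimes P^*$ is projective, and then so is $P^*\otimes(P\otimes P^*)$. The duality axioms make $P^*$ a summand of the latter module, so $P^*$ is projective.

The contravariant functor $P\mapsto P^*$ on projectives is fully faithful, since
$$\Hom_H(Q^*,P^*)\simeq\Hom_H(Q^*\otimes P,\one)\simeq\Hom_H(P,Q).$$
It therefore induces an injection, hence a bijection, of the finite set of isomorphism classes of indecomposable projectives to itself. So it is an anti-equivalence of the category of projectives.

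Extend it to a left exact contravariant functor on $\Rep(H)$, by putting $X^*=\ker(Q_0^*\to Q_1^*)$ for a projective presentation $Q_1\to Q_0\to X\to0$. The left exact functors $F(X^*)$ and $F(X)^*$ agree on projectives, so they are isomorphic. The second is exact because $A$ is self-injective; hence $X\mapsto X^*$ is exact. Now $X\mapsto X^{**}$ is exact and restricts to a self-equivalence of the category of projectives, so it is an equivalence. Hence $X\mapsto X^*$ is an anti-equivalence. It takes the projective generator $H$ to an injective cogenerator $H^*$, which we have seen to be projective. So $H$ is self-injective.
\end{proof}

\begin{proposition}\label{radford}
The module $D=N(\one)$ is invertible, and $N(X)\simeq D\otimes X^{**}$ and $N(X^{**})\simeq X\otimes D$ naturally in $X$. Consequently $L=F(D)\otimes_A\omega^{-1}$ is an invertible $A$-bimodule, and there are natural isomorphisms
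\begin{equation}\label{formula}
F(N(X))\simeq L\otimes_AF(X)\otimes_A\omega\simeq\omega\otimes_AF(X)\otimes_AL .
\end{equation}
\end{proposition}
\begin{proof}
Let $P,Q$ be projective. Then $Q^*$, $Q^{**}$, $P\otimes Q$ and $Q^{**}\otimes P$ are projective. By (\ref{nak}) and (\ref{adj}),
\begin{align*}
\Hom_H(Y,N(P\otimes Q))&\simeq\Hom_H(P,Y\otimes Q^*)^\vee\simeq\Hom_H(Y\otimes Q^*,N(P))\\
&\simeq\Hom_H(Y,N(P)\otimes Q^{**}),\\
\Hom_H(Y,N(Q^{**}\otimes P))&\simeq\Hom_H(P,Q^*\otimes Y)^\vee\simeq\Hom_H(Q^*\otimes Y,N(P))\\
&\simeq\Hom_H(Y,Q\otimes N(P)).
\end{align*}
Thus $N(P\otimes Q)\simeq N(P)\otimes Q^{**}$ and $N(Q^{**}\otimes P)\simeq Q\otimes N(P)$, naturally in $P$ and $Q$. All four bifunctors are right exact in each variable, so the isomorphisms extend to arbitrary modules. Taking $P=\one$ and $Q=X$ gives the first two formulas.

Since $N$ and $(-)^{**}$ are equivalences, so is $D\otimes-$. Choose $D'$ with $D\otimes D'\simeq\one$. Then $D\otimes(D'\otimes D)\simeq D\otimes\one$, so $D'\otimes D\simeq\one$. Hence $D$, $F(D)$ and $L$ are invertible.

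Applying $F$ and (\ref{duals}) to $N(X)\simeq D\otimes X^{**}$ gives the first isomorphism in (\ref{formula}). For $Y=X^{**}$, the other formula gives
$$F(N(Y))\simeq\omega\otimes_AF(Y)\otimes_A\omega^{-1}\otimes_AF(D).$$
As $(-)^{**}$ is an equivalence and $\omega^{-1}\otimes_AF(D)\simeq L$, this is the second isomorphism.
\end{proof}

\begin{theorem}\label{main}
Let $H$ be a finite quasi-Hopf algebroid over a self-injective algebra $A$, over any field, and let $D$ and $L$ be as above.\\
(i) $H$ is self-injective and is a quasi-Frobenius extension of $A$. It is a Frobenius extension of $A$ if and only if $L$ is free.\\
(ii) $H$ is a Frobenius algebra if and only if $\dim(L\otimes_AF(V)\otimes_A\omega)=\dim V$ for every simple $H$-module $V$. For semisimple $A$, this holds if and only if $L$ is free, and if and only if $\dim D=\dim A$.\\
(iii) If every invertible $A$-bimodule is free, then $H$ is a Frobenius algebra and a Frobenius extension of $A$. In particular, this is so if the simple components of $A/J(A)$ have equal dimensions, or if $A$ is basic.
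\end{theorem}
\begin{proof}
(i) By Proposition \ref{qf}, $H$ is self-injective. So $H^\vee$ is a projective left $H$-module, and hence a projective left $A$-module. Thus $H_A$ is injective, and therefore projective. Take $X=H$ in (\ref{formula}). By naturality, the isomorphism $H^\vee\simeq\omega\otimes_AF(H)\otimes_AL$ respects the right action of $H$. Together with (\ref{duals}) it gives
$$\Hom_A(H_A,A_A)\simeq\omega^{-1}\otimes_AH^\vee\simeq F(H)\otimes_AL$$
as $A$-$H$-bimodules. The last tensor product is formed using $t$, whose action commutes with the $A$-$H$-bimodule structure. Since ${}_AL$ is a projective generator, the extension is quasi-Frobenius, and if $L$ is free it is Frobenius. Conversely, suppose $F(H)\otimes_AL\simeq H$ as $A$-$H$-bimodules. Applying $-\otimes_H\one$, we get $L\simeq A$ as left $A$-modules.

(ii) The first claim follows from (\ref{formula}), because $N$ is exact. Let $A$ be semisimple, so that $\omega\simeq A$ and $L\simeq F(D)$. If $H$ is Frobenius, then $\dim D=\dim N(\one)=\dim A$. This equality makes $L$ free, by Lemma \ref{free}(d). If $L$ is free, then $N$ preserves dimensions by (\ref{formula}), so $H$ is Frobenius.

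(iii) Both $L$ and $\omega$ are free, so (i) and (ii) apply. If the numbers $n_i^2\delta_i$ are all equal, or if all $n_i=1$, then condition (e) of Lemma \ref{free} holds for every invertible bimodule.
\end{proof}

For semisimple $A$ and algebraically closed $K$, part (iii) is the theorem of \cite{IK}. The last criterion in (ii) is the counterpart of \cite[Theorem 3.16]{BNS}. The bimodule $L$ plays the role of the integrals in \cite{B,C}; what is gained is that it is always invertible.

\begin{remark}\rm
Neither standing hypothesis can be omitted. Suppose that $H_A$ is projective, as in \cite{B}, and that $H$ is self-injective. Then $H$ is injective as a left $A$-module. An epimorphism $H^m\to\one$ splits as a map of left $A$-modules, so $A$ is self-injective. Thus for such $H$, {\it the algebra $H$ is self-injective if and only if $A$ is}.

As for the biprojectivity of $F(H)$, let $A=K[u,v]/(u^2,v^2)$. The Hopf $A$-algebra $A\times A$ of functions on $\mathbb{Z}/2$ has the Hopf quotient $A\times A/(uv)$. With $s=t$ this is a Hopf algebroid over $A$, and it is not self-injective.
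\end{remark}

\section{The converse}

The examples of \cite{IK} are reconstructed from the representations of a Taft algebra. For a nonsemisimple base we use instead a Hopf algebra of Taft type acting on the basic algebra.

\begin{example}\label{taft}\rm
Let $B$ be the basic algebra of $A$, and let $\theta$ be an automorphism of $B$ of finite order. Choose an even $m$ with $\theta^m={\rm id}$. Let $T$ be the Hopf algebra of dimension $2m$ generated by $g$ and $x$, with
$$g^m=1,\quad x^2=0,\quad gx=-xg,\quad\Delta(g)=g\otimes g,\quad\Delta(x)=x\otimes1+g\otimes x.$$
It exists in every characteristic. Make $B$ a $T$-module algebra by $g\cdot b=\theta(b)$ and $x\cdot b=0$. A $B$-bimodule in the category of $T$-modules is a bimodule with an action of $T$ such that
$$g(a\xi b)=\theta(a)\,g(\xi)\,\theta(b),\qquad x(a\xi b)=\theta(a)\,x(\xi)\,b.$$
These are the modules over an algebra $U$ with underlying space $B\otimes B^{op}\otimes T$, the bialgebroid of Connes--Moscovici and Kadison (see \cite{PV}). The tensor product is $\otimes_B$ with the diagonal action of $T$. The inner Hom is $\Hom_B(X_B,Y_B)$, with $(hf)(\xi)=h_{(1)}f(S(h_{(2)})\xi)$. Since $U$ is free as a left $B\otimes B^{op}$-module, it is a finite Hopf algebroid over $B$.

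The same construction with $K[g]\subset T$ in place of $T$ gives a finite Hopf algebroid $U_0\subset U$. We have
$$U=U_0\oplus xU_0,\qquad xu=\tau(u)x\quad(u\in U_0),$$
where $xU_0$ is free of rank one over $U_0$, and $\tau$ is the automorphism of $U_0$ with $\tau s=s\theta$, $\tau t=t$ and $\tau(g)=-g$. Let $H(\theta)$ and $H_0(\theta)$ be the finite Hopf algebroids over $A$ obtained from $U$ and $U_0$ by Morita base change.
\end{example}

\begin{proposition}\label{nonfrob}
If $\theta$ does not preserve the numbers $n_i$, then at least one of the algebras $H(\theta)$, $H_0(\theta)$ is not Frobenius.
\end{proposition}
\begin{proof}
Suppose both are Frobenius. For a $B$-bimodule $M$, let $d(M)$ be the dimension of the corresponding $A$-bimodule. Then $d$ is additive on exact sequences, and $d(\soc P)=d(\cosoc P)$ for every projective module $P$ over $U$ or over $U_0$.

Let $V$ be a simple $U_0$-module. As $U_0$ is self-injective, $V$ is the socle of a projective $U_0$-module $P_0$. Put $P=U\otimes_{U_0}P_0=P_0\oplus xP_0$. The ideal $xU$ has square zero, so $\cosoc(P)\simeq\cosoc(P_0)$. For the same reason $\soc(P)$ is killed by $x$, so it lies in $xP_0$. Now $xP_0$ is $P_0$ twisted by $\tau^{-1}$. Hence $\soc(P)=xV$, with underlying bimodule ${}_{\theta^{-1}}V$. Therefore
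$$d({}_{\theta^{-1}}V)=d(\soc P)=d(\cosoc P)=d(\cosoc P_0)=d(\soc P_0)=d(V).$$
By additivity, $d({}_{\theta^{-1}}V)=d(V)$ for every $U_0$-module $V$. Take $V=B/J(B)$, with $g$ acting by $\theta$. If $M$ is the invertible $A$-bimodule corresponding to ${}_{\theta^{-1}}B$, the equality reads $\dim(M\otimes_AA/J(A))=\dim A/J(A)$. By Lemma \ref{free}, $\theta$ preserves the $n_i$.
\end{proof}

\begin{theorem}\label{converse}
Suppose that $K$ is algebraically closed, or that $K$ is finite, or that $A$ is semisimple. The following are equivalent:\\
(a) $A$ is self-injective and every invertible $A$-bimodule is free;\\
(b) every finite quasi-Hopf algebroid over $A$ is a Frobenius algebra;\\
(c) every finite quasi-Hopf algebroid over $A$ is a Frobenius extension of $A$;\\
(d) every finite Hopf algebroid over $A$ is a Frobenius algebra.
\end{theorem}
\begin{proof}
Theorem \ref{main} gives (a)$\Rightarrow$(b) and (a)$\Rightarrow$(c), and (b)$\Rightarrow$(d) is clear.

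As in \cite{B}, consider the finite Hopf algebroid $A\otimes A^{op}$. Its $A$-dual is $A\otimes A^\vee$, and its $K$-dual is $A^\vee\otimes A^\vee$. If it is a Frobenius extension of $A$ or a Frobenius algebra, then restriction to the factor $A^{op}$ gives $(A^\vee)^{\dim A}\simeq A^{\dim A}$ as one-sided modules. By the Krull--Schmidt theorem, $A$ is then Frobenius. So (c)$\Rightarrow$(d), by transitivity of Frobenius extensions.

Assume (d). We have just seen that $A$ is Frobenius. By Proposition \ref{nonfrob}, the automorphisms of finite order of the basic algebra $B$ preserve the $n_i$. We must prove the same for an arbitrary automorphism $\theta$. If $K$ is finite, $\theta$ has finite order.

If $A$ is semisimple, then $B=\prod_iE_i$. If $\theta$ takes $i$ to $j\neq i$, then $E_i\simeq E_j$. The involution of $B$ exchanging these two factors shows that $n_i=n_j$.

Let $K$ be algebraically closed. The Zariski closure $\Gamma$ of $\langle\theta\rangle$ in $GL(B)$ is a commutative algebraic group of automorphisms of $B$. Its identity component $\Gamma^0$ fixes each of the finitely many maximal ideals of $B$, and it is the product of a torus and a unipotent group. The torus is divisible. The unipotent factor is divisible in characteristic $0$, and has finite exponent otherwise. So some power $\theta^k$, $k\geq1$, lies in a divisible subgroup of $\Gamma^0$. Write $\theta^k=\gamma^k$ with $\gamma\in\Gamma^0$. Then $\theta\gamma^{-1}$ has finite order and induces the same permutation as $\theta$. This proves (a).
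\end{proof}

\begin{corollary}\label{weak}
Let $A=\prod_iM_{n_i}(E_i)$ be a separable algebra over any field $K$. All finite dimensional weak Hopf algebras with base $A$ are Frobenius if and only if $n_i=n_j$ whenever $E_i\simeq E_j$ as $K$-algebras.
\end{corollary}
\begin{proof}
The stated condition is (a) of Theorem \ref{converse}. By \cite[Theorems 5.1, 5.5, 6.1]{S4}, a weak Hopf algebra is a Hopf algebroid over its base. Conversely, a Hopf algebroid over $A$ is a weak Hopf algebra with base $A$, provided that $A$ has a Frobenius form whose dual bases $(a_l),(b_l)$ satisfy $\sum_la_lb_l=1$. It remains to find such a form, and we may assume $A$ simple, with center $Z$.

Let $\trd:A\to Z$ be the reduced trace and $\phi={\rm Tr}_{Z/K}\circ\trd$. Dual bases for $\phi$ satisfy $\sum_la_lvb_l=\trd(v)$ for all $v\in A$, as one checks on matrix units over the algebraic closure. The units of $A$ span $A$, so there is a unit $v$ with $\trd(v)=1$. The form $a\mapsto\phi(v^{-1}a)$ has dual bases $(a_l),(vb_l)$, as required. (This form need not be symmetric. The obstruction for $M_p(K)$ in characteristic $p$ noted in \cite[Section 3]{S4} affects only symmetric forms.)
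\end{proof}

For instance, every finite dimensional real weak Hopf algebra with base $\mathbb{R}\times M_2(\CC)\times M_3(\mathbb{H})$ is Frobenius, although the blocks differ both in size and in dimension.

It is natural to ask whether Theorem \ref{converse} holds for all $K$ and $A$. The next example shows that it does not.

\begin{example}\label{exQ}\rm
Let $B$ be the $\QQ$-algebra with basis $e_1,e_2,c_1,c_2,a,b,z_1,z_2$, defined as follows. The $e_i$ are orthogonal idempotents with sum $1$, and $c_i,z_i\in e_iBe_i$, $a\in e_1Be_2$, $b\in e_2Be_1$. The only nonzero products among the last six basis elements are
$$c_1^2=ab=z_1,\qquad ba=z_2,\qquad c_2^2=2z_2.$$
Put $J=J(B)$ and $z=z_1+z_2$. Then $J^3=0$, the element $z$ is central, and $J^2=Bz=\soc(B)$. The form equal to $1$ on $z_1,z_2$ and to $0$ on the other basis elements is symmetric and nondegenerate, so $B$ is symmetric.

An automorphism $\psi$ exchanging the two simple modules acts on $J/J^2$ by
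$$c_1\mapsto\alpha c_2,\qquad c_2\mapsto\beta c_1,\qquad a\mapsto\gamma b,\qquad b\mapsto\gamma'a$$
with nonzero scalars. The relations $c_1^2=ab$ and $c_2^2=2ba$ give $\gamma\gamma'=2\alpha^2$ and $\beta^2=2\gamma\gamma'$. Conversely, each nonzero solution, such as $(\alpha,\beta,\gamma,\gamma')=(1,2,2,1)$, defines such an automorphism. Since $\alpha\beta=\pm2\alpha^2$, the automorphism $\psi^4$ acts on $J/J^2$ by the positive scalar $(2\alpha^2)^2$. This scalar is not $1$, because $\alpha$ is rational.

Let $A$ be the algebra with basic algebra $B$ and $(n_1,n_2)=(1,2)$. It is symmetric, and it has invertible bimodules which are not free.
\end{example}

\begin{proposition}\label{rational}
Every finite quasi-Hopf algebroid over this algebra $A$ is a Frobenius algebra and a Frobenius extension of $A$.
\end{proposition}
\begin{proof}
Here $\omega\simeq A$, so by Theorem \ref{main} it suffices to show that $L=F(D)$ is free. Suppose it is not. After Morita base change we have a finite quasi-Hopf algebroid $H$ over $B$ with $L=F(D)\simeq{}_\psi B$, where $\psi$ exchanges the simple modules. Choose a positive multiple $k$ of $4$ such that $D^{\otimes k}\otimes V\simeq V$ for every simple $H$-module $V$. Then $\sigma=\psi^k$ acts on $J/J^2$ by a rational number $\lambda>0$, $\lambda\neq1$, and on $J^2$ by $\lambda^2$. So $J$ is the sum of the eigenspaces of $\sigma$ for $\lambda$ and $\lambda^2$.

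We first show that $s(J^2)\subseteq J(H)$. Let $V$ be a composition factor of $\one$. As $F(V)$ is a subquotient of $B$, the left and right actions of $z$ on it agree. They also agree on ${}_\sigma F(V)$, which is isomorphic to $F(V)$. Since $\sigma(z)=\lambda^2z$, we get $zF(V)=0$. Now let $W$ be any simple $H$-module. Tensoring a composition series of $\one$ with $W$, and using right exactness, we see that $W$ is a quotient of $V\otimes W$ for one of these $V$. Hence $zF(W)=0$, which proves the claim.

Next, (\ref{formula}) gives $F(X)\otimes_BL\simeq L\otimes_BF(X)$ naturally in $X$. Thus $F(X)\simeq{}_\psi F(X)$ naturally as left $B$-modules. For $X=H$ this isomorphism commutes with right multiplications, so it is left multiplication by a unit $h\in H$. With $w=h^k$ we obtain
$$w\,s(y)=s(\sigma(y))\,w\qquad(y\in B).$$
Let $w$ act on $H_\CC=H\otimes_\QQ\CC$ by left multiplication. It has finitely many eigenvalues, all nonzero, so one of them, $\mu$, is such that neither $\lambda\mu$ nor $\lambda^2\mu$ is an eigenvalue. The generalized eigenspace of $\mu$ is $fH_\CC$ for a nonzero idempotent $f\in\CC[w]$. If $\sigma(y)=\lambda^jy$, then $s(y)f$ lies in the generalized eigenspace of $\lambda^j\mu$. Therefore $s(J)f=0$.

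But $H$ is projective as a left $B$-module, so the elements of $H_\CC$ killed by $s(J)$ form $s(J^2)H_\CC$. Hence the nonzero idempotent $f$ lies in the nilpotent ideal $J(H)\otimes_\QQ\CC$, a contradiction.
\end{proof}

Over $\QQ(\sqrt2)$ the solution $(1/\sqrt2,\sqrt2,1,1)$ gives an involution, and Proposition \ref{nonfrob} then produces a finite Hopf algebroid over $A\otimes_\QQ\QQ(\sqrt2)$ which is not Frobenius. So the property that all finite Hopf algebroids over a given base are Frobenius is not stable under field extension.

For an arbitrary field and a self-injective base, this property holds if all automorphisms of the basic algebra preserve the $n_i$, and it forces those of finite order to do so. We have not determined the exact condition when the base is not semisimple and the field is neither finite nor algebraically closed.

\end{document}
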